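\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{mdframed}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newenvironment{fthm}{\begin{mdframed}\begin{thm}}{\end{thm}\end{mdframed}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Cohn localization for Legendrian surfaces]{Cohn localization for Legendrian surfaces and their representations}
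\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Legendrian contact dg-algebra of a surface in standard contact $\R^5$ can be defined with coefficients in the group ring of its fundamental group. We prove that any finite set of matrices over this group ring can be inverted geometrically: the Cohn localization of the dg-algebra is the dg-algebra of a second Legendrian embedding of the surface, Lagrangian concordant to the first. For the standard surface of genus $g$ there is a converse. Over a prime field, the dg-algebras of the surfaces concordant to it are exactly the finite Cohn localizations of the group algebra of the free group of rank $g$. As applications, we extend the correspondence between representations and Grassmannian colorings to non-planar graphs, and we realize every chromatic polynomial and every hypersurface complement in a torus over $\Z$ by augmentations. We also construct, for each $r$, infinitely many surfaces which representations of rank at most $r$ cannot tell apart.
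\end{abstract}

\maketitle

\section{Introduction}

Throughout, the term \textbf{Legendrian surface} is reserved for a closed, connected, oriented Legendrian submanifold $\Lambda$ of $(\R^5,\ker(dz-y\cdot dx))$ with vanishing Maslov class. We write $\pi=\pi_1(\Lambda,*)$. We say that $\Lambda_-$ is \textbf{concordant to} $\Lambda_+$ if the symplectization contains an embedded exact Lagrangian $\R\times\Lambda_-$ with negative end $\Lambda_-$ and positive end $\Lambda_+$. This relation is not symmetric.

The main algebraic invariant of $\Lambda$ is its Legendrian contact dg-algebra $\cA(\Lambda)$. We take it in its fully non-commutative form, with coefficients in chains on the based loop space; in positive genus these coefficients are just $\Z[\pi]$. Treumann and Zaslow \cite{TZ} attached a Legendrian surface $\Lambda_G$ to each connected trivalent plane graph $G$, and Casals and Murphy \cite{CM} proposed a combinatorial model for its dg-algebra. Sackel \cite{Sa} lifted this model to $\Z[\pi]$ and identified its rank $r$ representations with colorings of the faces of $G$ by $r$-planes in $\F^{2r}$. In rank one this recovers the chromatic polynomial of a planar graph; see also the recent work of Rutherford and Sullivan \cite{RS}.

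These computations lead to the inverse problem. Which algebras, and which spaces of representations, come from Legendrian surfaces? For linearized invariants there are realization theorems due to Bourgeois, Sabloff, and Traynor \cite{BST} and to Bourgeois and Galant \cite{BG}. They prescribe homology groups attached to one or two augmentations, and do not prescribe the algebra. A coloring problem suggests what one should try to prescribe, since it is a list of conditions asking that certain non-commutative polynomials be invertible. We prove that \emph{every} finite list of such conditions on the holonomy can be imposed on \emph{every} Legendrian surface, with no other effect on its dg-algebra.

We work with constructible sheaves. Results of Ekholm and Lekili \cite{EL}, Asplund and Ekholm \cite{AE}, and Ganatra, Pardon, and Shende \cite{GPS} identify $\cA(\Lambda)$ with the endomorphism algebra of the microstalk functor, and we take this as the definition. All dg-algebras are considered up to quasi-isomorphism, and we make no claim about stable tame isomorphism.

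\subsection{Localizing the dg-algebra}

The algebra comes with a \textbf{holonomy} homomorphism $\Z[\pi]\to H_0(\cA(\Lambda))$. Up to signs, which we fix in Section \ref{ssec:sheaves}, it is canonical.

\begin{defn}
Let $A$ be a dg-algebra and $\Sigma$ a set of matrices, not necessarily square, over $H_0(A)$. An $m\times n$ matrix is \textbf{invertible on} a dg-module $V$ if it defines a bijection $H_*(V)^n\to H_*(V)^m$. The \textbf{Cohn localization} $A\to A[\Sigma^{-1}]$ is the morphism for which restriction identifies the derived category of $A[\Sigma^{-1}]$ with the full subcategory of those $A$-modules on which every member of $\Sigma$ is invertible. We call it \textbf{finite} if $\Sigma$ is finite.
\end{defn}

This is the derived form \cite{Dw} of Cohn's construction \cite{Co}, which adjoins to a ring the entries of the inverse matrices.

The closest earlier result concerns prime numbers. Building on work of Abouzaid and Seidel \cite{AS}, Lazarev and Sylvan \cite{LS} constructed Legendrian spheres of dimension at least four which are concordant to the unknot and have algebra $\Z[1/p]$. Fronts for these spheres were drawn in \cite{DLMW}. Our first theorem replaces a prime by an arbitrary matrix over the non-commutative coefficient ring.

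\begin{fthm}\label{thm:main}
Let $\Lambda$ be a Legendrian surface and $\Sigma$ a finite set of matrices over $\Z[\pi]$. There is a Legendrian surface $\Lambda_\Sigma$, concordant to $\Lambda$, with a quasi-isomorphism
$$\cA(\Lambda_\Sigma)\simeq\cA(\Lambda)[\Sigma^{-1}].$$
When the two fundamental groups are identified by the concordance, this quasi-isomorphism respects holonomy.
\end{fthm}

The analogous statement for Legendrian knots is false. Indeed, a knot with a graded augmentation over some field has one over $\F_2$ \cite{Le}.

\subsection{Surfaces concordant to the standard surface}

Let $\Omega\subset\R^2$ be a disk with $g$ holes. The \textbf{standard surface} $U_g$ has a front with two disjoint sheets over the interior of $\Omega$, joined by cusp edges over $\partial\Omega$. Its dg-algebra is the group ring $\Z[F_g]$ of the free group $F_g=\langle\xi_1,\ldots,\xi_g\rangle$.

Lazarev and Sylvan showed that only prime localizations arise from Weinstein subdomains of the cotangent bundle of a closed, simply connected spin manifold, and they posed the classification problem for general Weinstein domains \cite{LS}. We solve its Legendrian counterpart for $U_g$ over prime fields.

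\begin{fthm}\label{thm:standard}
Fix $g\geq0$.
\begin{itemize}
\item \textbf{Realization:} Every finite Cohn localization of the ring $\Z[F_g]$, placed in degree zero, is the dg-algebra of a Legendrian surface concordant to $U_g$.
\item \textbf{Classification:} Let $\F$ be $\Q$ or $\F_p$. The dg-algebras $\cA(\Lambda)\otimes\F$, as $\Lambda$ ranges over the surfaces concordant to $U_g$, are exactly the finite Cohn localizations of $\F[F_g]$.
\end{itemize}
\end{fthm}

In particular, for any Laurent polynomial $P$ in $g$ variables with integer coefficients, there is a surface of genus $g$ whose augmentations over every field $\F$ form the set $\{P\neq0\}\subset(\F^*)^g$.

\subsection{Representations and colorings of arbitrary graphs}

A \textbf{rank $r$ representation} of $\Lambda$ over a field $\F$ is a module over $\cA(\Lambda)\otimes\F$ whose homology is $\F^r$ in degree zero. Equivalently, it is a sheaf of microlocal rank $r$. We denote the set of isomorphism classes by $\cM_r^{\mathrm{Rep}}(\Lambda;\F)$, and we call rank one representations \textbf{augmentations}. If $\cA(\Lambda)$ has no homology in negative degrees, then $\cM_r^{\mathrm{Rep}}(\Lambda;\F)$ is the set of homomorphisms $H_0(\cA(\Lambda))\to\mathrm{Mat}_r(\F)$ modulo conjugation, as in \cite{Sa}.

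\begin{defn}
A \textbf{rank $r$ coloring} of a finite graph $H$ assigns an $r$-plane in $\F^{2r}$ to each vertex, in such a way that adjacent vertices receive transverse planes. We write $\cM_r^{\mathrm{Col}}(H;\F)$ for the set of such colorings modulo $\mathrm{PGL}_{2r}(\F)$.
\end{defn}

The representations of $\Lambda_G$ are the colorings of the dual graph $G^*$. The next theorem removes the planarity.

\begin{fthm}\label{thm:colorings}
Let $H$ be a finite graph of one of the following kinds.
\begin{enumerate}
\item $H$ is obtained by adding arbitrary edges to the dual of a connected trivalent plane graph.
\item $H$ is the join of an arbitrary nonempty loopless graph $H_0$ with a single edge.
\end{enumerate}
If $H$ has $g+3$ vertices, then there is a Legendrian surface $\Lambda$ of genus $g$ with
$$\cM_r^{\mathrm{Rep}}(\Lambda;\F)\cong\cM_r^{\mathrm{Col}}(H;\F)$$
for all $r$ and all $\F$. In case \textup{(2)}, $\Lambda$ has $\chi_{H_0}(q-1)/(q-1)$ augmentations over $\F_q$, where $\chi_{H_0}$ is the chromatic polynomial.
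\end{fthm}

Theorem \ref{thm:main} also shows that representations of bounded rank cannot replace the non-commutative algebra.

\begin{cor}\label{cor:ranks}
For every $g\geq2$ and $r\geq1$, there are infinitely many pairwise non-isotopic Legendrian surfaces concordant to $U_g$ which have, over every field, the same representations of rank at most $r$ as $U_g$, with the same holonomies.
\end{cor}

\subsection{The geometric picture}

The proof of Theorem \ref{thm:main} has two halves. In the first, we encode a matrix $M$ by a bipartite plane graph, draw the graph on the surface, and move the surface so that the whole graph lies over one point of the front. The jump of a sheaf across this point is then the cone of $M$. This is Theorem \ref{thm:collapse}, the main new construction of the paper. Dimension two causes two difficulties. The graph need not embed in $\Lambda$, and we deal with this by degenerating $\Lambda$ to a surface of higher genus. The geometry also inserts signs into $M$, and we deal with this by using a graph which contains a correct subgraph for every possible choice of signs.

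Over a nearby generic point, the jump is spread over a stack of parallel sheets. In the second half of the proof we put a zigzag into all of these sheets at once. A single zigzag destroys every sheaf, as Shende, Treumann, and Zaslow observed \cite{STZ}. A zigzag in a stack retains exactly the sheaves whose jump across the stack vanishes. This is a front-theoretic version of the idea in \cite{LS} of removing a Lagrangian disk and attaching a flexible handle. The concordance comes from the $h$-principle of Eliashberg and Murphy \cite{EM}.

\section{Preliminaries on sheaves and localizations}

\subsection{Sheaves and the dg-algebra}\label{ssec:sheaves}

We regard $\R^5$ as the part of the cosphere bundle of $\R^3_{x,z}$ on which the coefficient of $dz$ is positive. A sheaf is a complex of sheaves of abelian groups, and all functors are derived. We use the microlocal theory of \cite{KS}, extended to unbounded complexes as in \cite{RoS}. Let $\Sh(\Lambda)$ be the dg-category of compactly supported sheaves on $\R^3$ whose singular support at infinity lies in $\Lambda$. We recall three facts.

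\begin{itemize}
\item[(S1)] Let $\psi$ be the time-one map of a compactly supported contact isotopy. There is a kernel $K_\psi$ whose singular support, away from the zero section, is the graph of $\psi$. It induces an equivalence $\Sh(\Lambda)\to\Sh(\psi(\Lambda))$, and it acts on microsheaves compatibly with $\muhom$ \cite{GKS,KS}.

\item[(S2)] A Legendrian surface carries a simple microsheaf $\fm$, unique up to a shift and a character $\pi\to\{\pm1\}$ \cite[Part X]{Gu}. We fix one, and we carry it along isotopies by (S1). Then $\mu(\cF):=\muhom(\fm,\cF)$ is a local system of complexes on $\Lambda$. Suppose that, after a local contact transformation, $\Lambda$ is the $1$-jet of a function $\varphi$. Then $\cF$ is microlocally isomorphic to a shift of $V_{\{z\geq\varphi\}}$, where $V$ is the stalk of $\mu(\cF)$ \cite[Chapters VI--VII]{KS}.

\item[(S3)] Let $\mu_*(\cF)$ be the stalk of $\mu(\cF)$ at the base point, and put $\cA(\Lambda):=\mathrm{End}(\mu_*)$. The functor $\mu_*$ identifies $\Sh(\Lambda)$ with the derived category of $\cA(\Lambda)$ \cite[Section 6.4]{GPS}. Up to the convention for the order of multiplication, $\cA(\Lambda)$ is the Legendrian contact dg-algebra with loop space coefficients \cite{GPS,EL,AE}. In particular it has a semi-free model with finitely many generators.
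\end{itemize}

The monodromy of $\mu(\cF)$ is natural in $\cF$. It defines the holonomy homomorphism.

\subsection{Windows}

Let $\cF\in\Sh(\Lambda)$ and $a<b$. Since the singular support has positive $dz$ component, the sections of $\cF$ over $\{x\}\times[a,b]$ restrict isomorphically to the stalk at the top. This gives a downward map $\cF_{(x,b)}\to\cF_{(x,a)}$.

\begin{defn}
Suppose the front of $\Lambda$ misses the two points $(0,\pm\epsilon)$. The \textbf{window} of $\cF$ is the complex
$$\Phi_\epsilon(\cF):=\fib\big(\cF_{(0,\epsilon)}\to\cF_{(0,-\epsilon)}\big).$$
\end{defn}

Let $\Pi=\{x=0,\ z=0\}\subset\R^5$ be the Legendrian plane over the origin, and let $\Z_0$ be the skyscraper sheaf at the origin.

\begin{lem}\label{lem:sato}
If the front of $\Lambda$ meets $\{0\}\times[-\epsilon,\epsilon]$ only at the origin, then
$$\Phi_\epsilon(\cF)\cong\RG\big(\Pi\cap\Lambda;\muhom(\Z_0,\cF)\big)[2].$$
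\end{lem}

\begin{proof}
For a closed embedding $i$ there is a natural map $i^*\cF\otimes i^!\Z\to i^!\cF$, and these maps are compatible with composition of embeddings. When $i$ is the inclusion of the origin, Sato's triangle \cite[Section 4.3]{KS} identifies the cone with the sections of $\muhom(\Z_0,\cF)$ over the cosphere at the origin. There this sheaf is supported on $\Pi\cap\Lambda$.

Factor $i$ through the vertical axis $\ell$. The axis is non-characteristic for $\cF$, so the map associated to $\ell\subset\R^3$ is an isomorphism \cite[Proposition 5.4.13]{KS}. Our cone is therefore the corresponding cone for $\cF|_\ell$ and $\{0\}\subset\ell$, shifted by $[-2]$. By Sato's triangle on $\ell$, the latter is the sum of the microstalks of $\cF|_\ell$ at $\pm dz$. The microstalk at $-dz$ vanishes. The microstalk at $dz$ is $\Phi_\epsilon(\cF)$, because $\cF|_\ell$ is locally constant on $[-\epsilon,\epsilon]\setminus\{0\}$.
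\end{proof}

Near $\Pi$ we will use the coordinates
$$u=y,\qquad v=-x,\qquad w=z-x\cdot y.$$
The contact form is $dw-v\cdot du$, and $\Pi$ is the zero section of $J^1\R^2_u$. The points over the vertical axis are those with $v=0$, and on them $w=z$.

\subsection{Localizations}

The cones of the matrices in $\Sigma$ are compact modules, so $A[\Sigma^{-1}]$ always exists. Its formation commutes with change of ground ring. If $A$ is a ring, then $A[\Sigma^{-1}]$ has no negative homology, and its $H_0$ is the classical Cohn localization \cite{Dw}.

For a field $\F$, the ring $\F[F_g]$ is hereditary and its projective modules are free \cite{Co}. We use the following result for such rings.

\begin{thm}[Krause--\v{S}\v{t}ov\'{\i}\v{c}ek {\cite[Theorems 6.1 and 8.1]{KrS}}]\label{thm:KrS}
Let $A$ be a hereditary ring whose finitely generated projective modules are free. Every $A[\Sigma^{-1}]$ has homology only in degree zero. Every full triangulated subcategory of the derived category of $A$ which is closed under sums and products is the derived category of some $A[\Sigma^{-1}]$.
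\end{thm}

\begin{lem}\label{lem:degree_zero}
Every Cohn localization $L$ of $\Z[F_g]$ has homology only in degree zero.
\end{lem}

\begin{proof}
By Theorem \ref{thm:KrS}, the claim holds for $L\otimes\F_p$ and $L\otimes\Q$. The universal coefficient sequence then shows that each prime acts bijectively on $H_i(L)$ for $i\geq1$. Hence $H_i(L)=H_i(L)\otimes\Q=0$.
\end{proof}

\section{Networks}

\subsection{The matrix of a network}

\begin{defn}
A \textbf{network} is a finite connected bipartite graph $\Gamma\subset\R^2$ with at least one edge, together with a label $\gamma_e\in\pi$ for each edge. The vertices of the two classes are called \textbf{valleys} and \textbf{ridges}. A \textbf{signing} $s$ assigns a sign $s_e=\pm1$ to each edge.

For a subgraph $\Gamma'$, let $M(\Gamma',s)$ be the matrix with rows indexed by the ridges of $\Gamma'$ and columns by its valleys, whose $(b,a)$ entry is the sum of $s_e\gamma_e$ over the edges of $\Gamma'$ joining $a$ to $b$.
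\end{defn}

We call two matrices over $\Z[\pi]$ \textbf{equivalent} if they are invertible on the same $\Z[\pi]$-modules.

\begin{prop}\label{prop:network}
For every matrix $M$ over $\Z[\pi]$ there is a network $\Gamma$ with the following property. For every signing $s$, there is a subgraph $\Gamma'$ without isolated vertices such that $M(\Gamma',s)$ is equivalent to $M$.
\end{prop}

\begin{proof}
\emph{Step 1: We find one signed network whose matrix is equivalent to $M$.}

Let $M$ be of size $m\times n$. The group of lower unitriangular matrices of size $n+m$ is generated by the matrices $1\pm\gamma e_{i+1,i}$ with $\gamma\in\pi$, since the other elementary matrices are iterated commutators. Write
$$\begin{pmatrix}1&0\\ M&1\end{pmatrix}=E_N\cdots E_1$$
as a product of such generators. By appending cancelling pairs, we may assume that each index $i$ occurs in some $E_t$ with $t\geq2$.

Take a vector of variables $a_0$ of length $n$, padded with $m$ zeros, and vectors $a_1,\ldots,a_N$ of length $n+m$. Consider the linear map whose outputs are the vectors $b_t=a_t-E_ta_{t-1}$ for $1\leq t\leq N$, together with the last $m$ coordinates of $a_N$. If we use $a_0,b_1,\ldots,b_N$ as new variables, this map becomes block triangular, with diagonal blocks the identity and $M$. It is therefore equivalent to $M$.

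Place a valley at $(2t,i)$ for the $i$th variable in $a_t$. Place a ridge at $(2t-1,i)$ for the $i$th coordinate of $b_t$, and ridges at $(2N+1,i)$, for $i>n$, for the final outputs. Each nonzero entry of the map has the form $\pm\gamma$, and we draw it as a straight edge. The edges are horizontal, except for at most one edge from $(2t-2,i)$ to $(2t-1,i+1)$ for each $t$. The resulting graph is embedded and connected.

\emph{Step 2: We make the signs irrelevant.}

Replace each edge, say from a valley $a$ to a ridge $b$ with label $\gamma$, by a thin copy of the graph
$$\xymatrix@R=1.3pc{a\ar@{-}[r]^{\gamma}\ar@{-}[d]_{\gamma}&b'\ar@{-}[r]\ar@{-}[d]&a''\ar@{-}[d]\\ b''\ar@{-}[r]&a'\ar@{-}[r]&b}$$
Here $a',a''$ are new valleys, $b',b''$ are new ridges, and unmarked edges have label $1$. The result is our network $\Gamma$.

Let $s$ be any signing. Each copy contains the four paths
$$a\,b'a'\,b,\qquad a\,b''a'\,b,\qquad a\,b'a''\,b,\qquad a\,b''a'\,b'a''\,b.$$
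Suppose we keep one of these paths, of length $2j+1$, and delete the rest of the copy. Gaussian elimination of its interior vertices replaces the path by the single entry $(-1)^j\big(\prod s_e\big)\gamma$, where the product runs over the edges of the path. Each of the seven edges lies on exactly two of the four paths. The product of the four resulting signs is thus $(-1)^{1+1+1+2}=-1$, so both signs occur. In each copy we keep a path which gives the sign required by Step 1. This defines $\Gamma'$.
\end{proof}

\subsection{The ribbon of a network}

We place $\Gamma$ in $\Pi=\R^2_u$, with smooth edges which are straight near the vertices.

\begin{lem}\label{lem:ribbon}
There is a compact orientable Legendrian $R\subset\R^5$ with boundary, with spine $\Gamma$ and vanishing Maslov class, such that:
\begin{itemize}
\item $R\cap\{v=0\}=\Gamma$;
\item near a valley (respectively, a ridge), $R$ is the $1$-jet of a function $\varphi(u)\geq0$ (respectively, $\varphi(u)\leq0$) with zero set $\Gamma$;
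\item along the interior of each edge, $R$ meets $\Pi$ cleanly.
\end{itemize}
\end{lem}

\begin{proof}
Use polar coordinates $(\rho,\vartheta)$ near a vertex. Choose $\chi(\vartheta)\geq0$ with non-degenerate zeros exactly in the directions of the edges. Put $\varphi=e^{-1/\rho}\chi(\vartheta)$ at a valley, and use the negative of this function at a ridge. The function is smooth, and differentiating in $\rho$ shows that its critical set is $\Gamma$.

Along the remaining part of an edge, choose coordinates $(u_1,u_2)$ on a thin band, with the edge given by $u_2=0$ and with $u_1$ increasing towards the ridge. By the Morse--Bott lemma, we may assume that $\varphi=u_2^2/2$ where the band overlaps the valley chart and $\varphi=-u_2^2/2$ where it overlaps the ridge chart. Let $(v_1,v_2)$ be the conjugate coordinates. Let $\theta(u_1)$ increase from $\pi/4$ to $3\pi/4$, and be constant near both ends of the band. Consider the strip, parametrized by $u_1$ and small $\sigma$, given by
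\begin{equation}\label{eq:strip}
u_2=\sigma\cos\theta,\qquad v_2=\sigma\sin\theta,\qquad v_1=\tfrac12\sigma^2\theta',\qquad w=\tfrac14\sigma^2\sin2\theta.
\end{equation}
It is Legendrian, because
$$dw-v_2\,du_2=\sigma^2\theta'\big(\tfrac12\cos2\theta+\sin^2\theta\big)du_1=v_1\,du_1.$$
At its ends it agrees with the $1$-jets of $\pm u_2^2/2$. Since $\sin\theta>0$, it meets $\{v=0\}$ only where $\sigma=0$, and it meets $\Pi$ cleanly there. Let $R$ be a small regular neighborhood of $\Gamma$ in the union of these pieces.

Along an edge traversed from valley to ridge, the tangent plane of $R$ crosses the Maslov cycle of the projection to $\R^2_u$ at $\theta=\pi/2$. The crossing has the same sign for every edge, and the Jacobian of the projection changes sign there. A closed path in $\Gamma$ traverses equally many edges in each direction. Hence $R$ is orientable and its Maslov class vanishes.
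\end{proof}

\section{Collapsing a network to a point}

This section is devoted to the following theorem.

\begin{thm}\label{thm:collapse}
Let $\Lambda$ be a Legendrian surface and $M$ a matrix over $\Z[\pi]$. After a Legendrian isotopy of $\Lambda$, there is an $\epsilon>0$ such that the front misses $(0,\pm\epsilon)$ and, for every $\cF\in\Sh(\Lambda)$,
$$\Phi_\epsilon(\cF)\simeq0\quad\Longleftrightarrow\quad M\text{ is invertible on }\mu_*(\cF).$$
\end{thm}

\subsection{Adding handles}

The first lemma allows us to compute windows on a surface of higher genus.

\begin{lem}\label{lem:handles}
For each $\kappa\geq0$ there are a Legendrian surface $\Lambda'\cong\Lambda\#\kappa T^2$, a finite union $\Delta$ of compact Legendrian disks, and a functor $\cF\mapsto\cF'$ from $\Sh(\Lambda)$ to $\Sh(\Lambda')$ with the following properties.
\begin{enumerate}
\item For a suitable simple microsheaf on $\Lambda'$, we have $\mu(\cF')\cong c^*\mu(\cF)$, where $c\colon\Lambda'\to\Lambda$ collapses the tori.
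\item Let $\psi$ be as in \textup{(S1)}, and suppose the front of $\psi(\Lambda'\cup\Delta)$ misses $(0,\pm\epsilon)$. Then, after a Legendrian isotopy of $\Lambda$, its front misses $(0,\pm\epsilon)$ and $\Phi_\epsilon(\cF)\cong\Phi_\epsilon(K_\psi\cF')$ for all $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
A generic front of a closed surface has a cusp edge. After an isotopy, there is therefore a box in $\R^3$ in which the front is $\{z=\pm h(x),\ x_1\geq0\}$, where $h=\max(x_1,0)^{3/2}$. For a function $h'\geq0$, put $W(h')=\{-h'\leq z<h'\}$. In the box, the regions above and below the two sheets are the same region. The composite of the two downward maps across the sheets is thus the identity, and there is a natural splitting
$$\cF\cong C\oplus V_{W(h)}$$
with $C$ constant \cite[Section 3]{STZ}. Up to a shift, $\fm$ is represented in the box by $\Z_{W(h)}$, and $V$ is the stalk of $\mu(\cF)$.

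Choose a closed disk $K\subset\{x_1>0\}$ in the base of the box, and disjoint closed disks $D_1,\ldots,D_\kappa$ in its interior. Choose $h_0$, with $0\leq h_0\leq h$, which equals $h$ near $\partial K$ and outside $K$, vanishes on each $D_j$, equals $\mathrm{dist}(\cdot,D_j)^{3/2}$ just outside $D_j$, and is smooth and positive on the rest of $K$. Replacing $h$ by $h_0$ drills $\kappa$ holes through the two sheets, each bounded by a cusp edge. This defines $\Lambda'$. Let $\Delta$ be the $1$-jet of the zero function over the disks $D_j$.

Define $\cF'$ to be $\cF$ outside the box and $C\oplus V_{W(h_0)}$ inside it. Define a simple microsheaf on $\Lambda'$ in the same way, using $\Z_{W(h_0)}$. Then $\mu(\cF')$ is constant on the part of $\Lambda'$ over the box, and agrees with $\mu(\cF)$ elsewhere. This proves (1).

For (2), choose a function $h_1$ which equals $h$ outside $K$, is smooth and positive near $K$, and is $C^1$-close to $h_0$. Replacing $h$ by $h_1$ is an isotopy of $\Lambda$, induced by a diffeomorphism of $\R^3$, which takes $\cF$ to the sheaf $\cF_1$ defined by $C\oplus V_{W(h_1)}$. We follow this isotopy by $\psi$. It remains to compare the windows of $K_\psi\cF_1$ and $K_\psi\cF'$.

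Let $\lambda\colon\R\to[0,1]$ be smooth with $\lambda(0)=0$ and $\lambda(1)=1$, and put $h_t=h_0+\lambda(t)(h_1-h_0)$. These functions define a sheaf $\widetilde\cF$ on $\R^3\times\R_t$ with slices $\cF'$ and $\cF_1$ at $t=0,1$. It is independent of $t$ except in the part of the box over $K$. There its singular support lies in the conormals of the $C^1$ hypersurfaces $z=\pm h_t(x)$. So every nonzero covector in the singular support of $\widetilde\cF$ has a nonzero $\R^3$-component, and this component lies in an arbitrarily small neighborhood of $\Lambda'\cup\Delta$.

Apply $K_\psi$ with $t$ as a parameter. By the estimate for the singular support of a composition of kernels \cite{GKS}, the result is locally constant near $\{(0,\pm\epsilon)\}\times\R$, provided that $h_1$ is close enough to $h_0$. The downward maps of the slices thus form a morphism between two local systems on $\R_t$. Its fiber is independent of $t$.
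\end{proof}

\subsection{Placing the ribbon}

Let $\Gamma$ be a network with ribbon $R$. Its labels determine a homotopy class of maps $\Gamma\to\Lambda$. We send every vertex to $*$, and we send an edge $e$, directed from valley to ridge, to a loop with holonomy $\gamma_e$.

\begin{lem}\label{lem:placing}
For some $\kappa$, there are an embedding $\iota\colon R\to\Lambda'$ such that $c\circ\iota|_\Gamma$ lies in this homotopy class, and a compactly supported contact isotopy whose time-one map $\psi_0$ satisfies $\psi_0\circ\iota=\mathrm{id}$ on a neighborhood of $\Gamma$ in $R$.
\end{lem}

\begin{proof}
Orient $R$. Choose a generic map $\Gamma\to\Lambda$ in the given class which respects the cyclic orders that $R$ induces at the vertices. It thickens to an immersion of $R$, whose only self-intersections are crossings of bands. Adding a handle at each crossing gives an embedding into $\Lambda\#\kappa T^2$. An isotopy of $\Lambda$ moves all of the handles into any given disk, so we obtain $\iota$.

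Now $\iota$ and the inclusion are two Legendrian embeddings of $R$ into $\R^5$. After trivializing $TR$, their differentials are maps $R\to\mathrm{GL}_2(\mathbb{C})$. Both are null-homotopic, since $R$ retracts to a graph and both Maslov classes vanish. By Gromov's $h$-principle \cite[Chapter 16]{EMi}, the embeddings are joined by a path of Legendrian immersions. A generic such path is injective on $\Gamma$ at all times, because $1+1+1<5$. It therefore consists of embeddings on a neighborhood of $\Gamma$. The isotopy extension theorem gives $\psi_0$.
\end{proof}

\subsection{The sheaf on the network}

For a Legendrian surface with simple microsheaf $\fm$, put $\cK=\muhom(\Z_0,\fm)$. This sheaf is supported on the intersection of the surface with $\Pi$.

\begin{lem}\label{lem:local}
Suppose that near a point of $\Pi$, after a contact transformation preserving $\Pi$, the surface is the $1$-jet of a function $\varphi(u)$ whose zero set is a star with $d\geq1$ rays. Then the following hold near that point, up to a shift.
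\begin{enumerate}
\item If $\varphi\geq0$, then $\cK$ is the constant sheaf $\Z$ on the star.
\item If $\varphi\leq0$, then $\cK$ is constant with stalk $\Z$ on each open ray, and its stalk at the center maps isomorphically onto the kernel of a signed sum $\Z^d\to\Z$ of the stalks on the rays.
\end{enumerate}
In both cases, composition gives an isomorphism $\cK\otimes\mu(\cF)\to\muhom(\Z_0,\cF)$ for every sheaf $\cF$ with singular support on the surface.
\end{lem}

\begin{proof}
By (S2) and the invariance of $\muhom$ under contact transformations \cite[Theorem 7.2.1]{KS}, we may replace $\Z_0$ by $\Z_{\{w\geq0\}}$, $\fm$ by $\Z_{\{w\geq\varphi\}}$, and $\cF$ by $V_{\{w\geq\varphi\}}$. Then $\muhom(\Z_0,\cF)$ becomes the restriction of $\RG_{\{w\geq0\}}(V_{\{w\geq\varphi\}})$ to $\{w=0\}$. Its stalk at a zero of $\varphi$ is
$$\fib\big(V\to\RG(B\cap\{\varphi<0\};V)\big),$$
where $B$ is a small disk around that zero.

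If $\varphi\geq0$, this is $V$. If $\varphi\leq0$, then $B\cap\{\varphi<0\}$ consists of $d$ sectors at the center, and the stalk there is $(\Z^d/\Z)\otimes V[-1]$. The map to the stalk on a ray takes the difference of the values on the two adjacent sectors. These $d$ differences are subject only to the relation that their sum vanishes. In both cases the answer is obtained from the one for $V=\Z$ by tensoring with $V$.
\end{proof}

The lemma applies, with $d=2$, wherever the surface meets $\Pi$ cleanly along a curve. Indeed, a linear shear preserving $\Pi$ makes the surface graphical there, and $\varphi$ is then a Morse--Bott function. In particular, $\cK$ is a shifted local system of rank one along such a curve.

\subsection{Proof of Theorem \ref{thm:collapse}}

Choose $\Gamma$ by Proposition \ref{prop:network}, and then $\Lambda'$ and $\psi_0$ by Lemmas \ref{lem:handles} and \ref{lem:placing}. Near $\Gamma$, the surface $\psi_0(\Lambda')$ coincides with $R$. Put $V=\mu_*(\cF)$. By Lemma \ref{lem:handles}(1), the restriction of $\mu(K_{\psi_0}\cF')$ to $\Gamma$ has stalk $V$ at each vertex, and its parallel transport along $e$ is $\gamma_e$.

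\medskip\noindent\emph{Step 1: We read off a signing.}

By Lemmas \ref{lem:ribbon} and \ref{lem:local}, and since $\Gamma$ is connected, $\cK|_\Gamma$ is concentrated in a single degree. Write $\cK_a$, $\cK_b$, and $\cK_e$ for its stalks at a valley, at a ridge, and on an edge. For a ridge $b$, put
$$Q_b=\operatorname{coker}\Big(\cK_b\to\bigoplus_{e\ni b}\cK_e\Big).$$
The groups $\cK_a$ and $Q_b$ are infinite cyclic, and we choose generators for them. For an edge $e$ from $a$ to $b$, both maps in $\cK_a\to\cK_e\to Q_b$ are isomorphisms. Their composite is a sign $s_e$, which does not depend on $\cF$. Let $\Gamma'$ be the subgraph which Proposition \ref{prop:network} provides for this signing.

\medskip\noindent\emph{Step 2: We push the rest of $\Gamma$ off $\Pi$.}

Choose a compactly supported function $\beta(u)$ with the following behavior near $\Gamma$. Outside the bands of Lemma \ref{lem:ribbon} it is locally constant, with value $0$ at the vertices of $\Gamma'$, value $1$ at the other valleys, and value $-1$ at the other ridges. On each band it depends only on $u_1$. It vanishes on the bands of the edges of $\Gamma'$.

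On the band of any other edge, as $u_1$ increases, $\beta$ first rises from $0$ to $1$ if the valley lies in $\Gamma'$. It then falls from $1$ to $-1$. Finally, it rises from $-1$ to $0$ if the ridge lies in $\Gamma'$. We require $\beta'\neq0$ in the interior of each of these intervals, and we place the first and last intervals in the two ends of the band, where $\theta$ is constant.

Apply the contact isotopy
$$(u,v,w)\mapsto(u,\ v+t\,d\beta,\ w+t\beta),\qquad0\leq t\leq1,$$
cut off outside a large compact set. By \eqref{eq:strip}, the new ribbon meets $\{v=0\}$ only over those points of $\Gamma$ where $d\beta=0$, provided we shrink $R$. Hence it meets $\Pi$ in a graph $T$ which consists of $\Gamma'$ together with a closed \textbf{stub} for each incidence of a deleted edge with a vertex of $\Gamma'$. Moreover, all points of the surface near $T$ with $v=0$ lie on $T$.

Near the tip of a stub at a valley, the surface is the $1$-jet of $\beta(u_1)+u_2^2/2\geq0$. Near the tip of a stub at a ridge, it is the $1$-jet of $\beta(u_1)-u_2^2/2\leq0$. By Lemma \ref{lem:local} with $d=1$, the new sheaf $\cK$ is constant on a stub at a valley, and it has zero stalk at the tip of a stub at a ridge. It is unchanged near $\Gamma'$, where the isotopy is stationary.

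Two Legendrians in general position are disjoint. A further small contact isotopy, supported away from $T$, therefore makes the intersection of the entire surface with $\Pi$ equal to $T$. Let $\psi$ be the composite of all three isotopies.

By compactness, the origin is isolated in the intersection of the front of $\psi(\Lambda')$ with the vertical axis. Points of $\psi(\Delta)$ with $v=0$ are critical points of $w|_{\psi(\Delta)}$, so their heights form a set of measure zero by Sard's theorem. We can thus choose $\epsilon$ so that Lemma \ref{lem:sato} applies to $\psi(\Lambda')$ and Lemma \ref{lem:handles}(2) applies to $\psi$.

\medskip\noindent\emph{Step 3: We compute the window.}

By Lemmas \ref{lem:sato} and \ref{lem:local}, $\Phi_\epsilon(K_\psi\cF')$ is a shift of $\RG(T;\cK\otimes\mu(K_\psi\cF'))$. We count the stubs of $T$ among its edges and their tips among its vertices. This cohomology is then the fiber of the cellular coboundary
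$$\bigoplus_{\text{vertices }p}\cK_p\otimes V\longrightarrow\bigoplus_{\text{edges }e}\cK_e\otimes V.$$
A stub at a valley cancels against its tip. The tip of a stub at a ridge contributes nothing. Every remaining edge is incident to exactly one ridge $b$, and $\cK_b\otimes V$ cancels against the sum over the edges at $b$, leaving $Q_b\otimes V$. What remains is the fiber of a map
$$\bigoplus_{\text{valleys of }\Gamma'}V\longrightarrow\bigoplus_{\text{ridges of }\Gamma'}V.$$
By Step 1, this map acts on homology by $M(\Gamma',s)$, which is equivalent to $M$. So $\Phi_\epsilon(K_\psi\cF')$ vanishes exactly when $M$ is invertible on $V$. Lemma \ref{lem:handles}(2) transfers this conclusion to $\Lambda$.\qed

\section{Zigzags}

\subsection{Parallel zigzags in the plane}

We first consider fronts in a plane, using the combinatorial description of \cite[Section 3]{STZ}. A sheaf assigns a complex to each region and a downward map to each arc. The square at a crossing is bicartesian, and the composite across the two arcs at a cusp is the identity.

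A sheaf near $k$ parallel arcs is a chain $S_k\to\cdots\to S_0$. Let $\cC_k$ be the dg-category of such chains. We call a chain \textbf{acyclic} if $S_k\to S_0$ is an isomorphism, and we write $\cC_k^0$ for the full subcategory of acyclic chains.

A \textbf{staircase} is a diagram of complexes $A[i,j]$, for $1\leq i\leq j\leq k$, with bicartesian squares
$$\xymatrix@R=1.3pc{A[i+1,j]\ar[r]\ar[d]&A[i,j]\ar[d]\\ A[i+1,j-1]\ar[r]&A[i,j-1]}$$
for $i<j$, where $A[i+1,i]=0$. As in Waldhausen's construction, this is a filtered complex $A[k,k]\to\cdots\to A[1,k]$ together with all of its subquotients. Put $|A|=A[1,k]$.

A chain determines the staircase $A[i,j]=\fib(S_j\to S_{i-1})$. Conversely, $S_{i-1}$ is the cone of $A[i,k]\to S_k$. So a chain is equivalent to the following data:
\begin{equation}\label{eq:data}
\text{a map }S_k\to S_0,\quad\text{a staircase }A,\quad\text{an isomorphism }|A|\cong\fib(S_k\to S_0).
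\end{equation}

A \textbf{zigzag} is a Z-shaped front in a rectangle, with two cusps and no crossings, which is horizontal near the left and right sides. Consider $k$ copies of a zigzag, translated vertically by $\delta,2\delta,\ldots,k\delta$, where $\delta>0$ is small.

\begin{lem}\label{lem:zigzag}
Restriction to either side of the rectangle is an equivalence from the category of sheaves for these $k$ zigzags onto $\cC_k^0$.
\end{lem}

\begin{proof}
First consider $k$ translates of a single cusp. As in Lemma \ref{lem:handles}, a sheaf splits naturally into a constant sheaf $C$ and a sheaf which vanishes outside the cusps. Each inner region lies inside a consecutive set $[i,j]$ of the $k$ cusps, and each such set occurs once. The conditions at the crossings are exactly the squares of a staircase. Thus a sheaf is a pair $(C,A)$.

On the open side of the cusps, a vertical line meets an upper group and a lower group of $k$ arcs. Apart from the summand $C$, the stalks on this line are
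$$0\to A[k,k]\to\cdots\to A[1,k]\to\cdots\to A[1,1]\to0.$$
The lower group therefore has staircase $A$, and the upper group has staircase $A[-1]$. Let $P''\to P'\to P$ be the stalks above, between, and below the groups. We conclude that a sheaf for the cusps is the same as such a sequence with invertible composite, together with data \eqref{eq:data} for $P'\to P$. The data for $P''\to P'$ are obtained from these by the shift $[-1]$.

Now cut the rectangle along a vertical line between the two cusps of the zigzag. This line meets three groups of $k$ arcs. A sheaf on it consists of the stalks $P_3\to P_2\to P_1\to P_0$ in the four gaps, and of staircases $A^j$ with isomorphisms $|A^j|\cong\fib(P_j\to P_{j-1})$ for $j=1,2,3$.

By the previous paragraph, an extension over one half of the rectangle amounts to the condition that $P_2\to P_0$ be invertible, together with an identification of the data $A^2$ with the shift of the data $A^1$. An extension over the other half amounts to the condition that $P_3\to P_1$ be invertible, together with an identification of the data $A^3$ with the shift of the data $A^2$.

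The two conditions hold if and only if all three maps $P_j\to P_{j-1}$ are invertible. In that case the two identifications determine all of the data from the bottom group alone, and also from the top group alone. These are the restrictions to the two sides of the rectangle, and each is an arbitrary acyclic chain.
\end{proof}

\subsection{Spinning}

Let $B\subset\R^2_x$ be a disk. Suppose that the front of $\Lambda$ meets $B\times[-\epsilon,\epsilon]$ exactly in the horizontal sheets $z=\delta,\ldots,k\delta$. We call these sheets a \textbf{stack}. A sheaf $\cF\in\Sh(\Lambda)$ restricts there to an object of $\cC_k$.

Rotate a zigzag about a vertical line over the center of $B$, and extend it horizontally inwards and outwards. We obtain the front of a Legendrian disk $Z_B$, which we arrange to lie in $\{|z|<\epsilon/2\}$ and to agree with $\{z=0\}$ near $\partial B$. For small $\delta$, its vertical translates by $\delta,\ldots,k\delta$ are disjoint as Legendrians. Let $\Lambda^{\mathrm z}$ be the surface obtained by replacing the stack with these translates. We keep the base point away from the stack.

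\begin{prop}\label{prop:spin}
There is an equivalence between $\Sh(\Lambda^{\mathrm z})$ and the full subcategory of $\Sh(\Lambda)$ on which the stack is acyclic. For a suitable simple microsheaf on $\Lambda^{\mathrm z}$, it commutes with $\mu_*$ and with the holonomy of every loop.
\end{prop}

\begin{proof}
Cut $B$ into an inner disk and an annulus containing the zigzags. Over the annulus, the front is the product of $S^1$ with the front of Lemma \ref{lem:zigzag}. Sheaves there are locally constant in the $S^1$ direction \cite[Proposition 5.4.5]{KS}. So they are local systems on $S^1$ with values in the category of that lemma.

Gluing in the inner disk, whose category is $\cC_k$, trivializes this local system. Hence the category of sheaves over $B$ is $\cC_k^0$, and an object restricts near $\partial B$ to the corresponding constant family. The sheaves with acyclic stack on the original front have the same description, with the same restriction near $\partial B$. Gluing to the identity on the rest of $\R^3$ gives the equivalence.

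Apply this local statement with $k=2$ to the sheaf $\Z$ supported between two flat sheets. We obtain a sheaf which is simple along $Z_B$. Thus the simple microsheaf of a flat disk, restricted to a collar, extends over $Z_B$. It follows that $\fm$ extends from the common part of the two surfaces to $\Lambda^{\mathrm z}$. The local systems $\mu$ then agree on this common part, and it carries every loop.
\end{proof}

\subsection{The concordance}

We use the following case of a theorem of Eliashberg and Murphy, in which the ends need not be compact.

\begin{thm}[Eliashberg--Murphy {\cite[Theorem 2.3]{EM}}]\label{thm:EM}
Let $X$ be a simply connected Liouville $6$-manifold with a negative end. Let $f\colon L\to X$ be a proper exact Lagrangian immersion of a connected manifold, cylindrical at $-\infty$ over a loose Legendrian. Suppose that $f$ is self-transverse with a finite, even number of double points, and that $X\setminus f(L)$ has infinite Gromov width. Then a compactly supported Hamiltonian regular homotopy connects $f$ to an embedding.
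\end{thm}

Choose two disjoint disks $B_1,B_2\subset B$ of the same radius. Let $Z$ be the Legendrian disk over $B$ which consists of a disk $Z_{B_1}$, its translate $Z_{B_2}$, and the zero section elsewhere. Using two copies takes care of the parity in Theorem \ref{thm:EM}.

\begin{lem}\label{lem:concordance}
For small $\delta$, the surface obtained from $\Lambda$ by replacing the stack with the vertical translates of $Z$ is concordant to $\Lambda$.
\end{lem}

\begin{proof}
Let $Y\subset\R^5$ be the open set lying over $\operatorname{int}B\times(-\epsilon/2,\epsilon/2)$, and let $O\subset Y$ be the zero section. Since $\pi_2(\mathrm{U}(2))=0$, Gromov's $h$-principle gives a Legendrian regular homotopy $f_t$ from $Z_{B_1}$ to the zero section, compactly supported in the part of $Y$ over $\operatorname{int}B_1$. Put $\eta_t=\alpha(\partial_tf_t)$, where $\alpha=dz-y\cdot dx$. The map
$$(t,p)\mapsto\big(t,\ f_t(p)+\eta_t(p)\,\partial_z\big)$$
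pulls $e^t\alpha$ back to $d(e^t\eta_t)$. It is thus an exact Lagrangian immersion, and it stays in $X=\R\times Y$ if the homotopy is run slowly. Make it self-transverse by a small perturbation. Use its translate over $B_2$, and the trivial cylinder elsewhere. We obtain an immersed concordance from $Z$ to $O$ with an even number of double points.

The disk $Z$ contains the product of a zigzag with the zero section of $T^*S^1$, and $Y$ places no bound on the momentum along $S^1$. So $Z$ is loose in $Y$ \cite{Mu}. The complement of the immersion contains the symplectization of an open set, and hence has infinite Gromov width. Theorem \ref{thm:EM} now gives a Lagrangian embedding $C\colon\R_\tau\times\operatorname{int}B\to X$ which, outside a compact set, is the standard parametrization of $\R\times Z$ or of $\R\times O$.

Extend the function $e^\tau$ from the image of $C$ to a Hamiltonian on $\R\times\R^5$ which equals $e^t$ outside a compact set. Its vector field is nowhere tangent to $C$, because $e^\tau$ has no critical points. Outside a compact set its flow is vertical translation. For small $\delta$, the images of $C$ at times $\delta,\ldots,k\delta$ are therefore pairwise disjoint, and they lie over $B\times(-\epsilon,\epsilon)$. Together with the trivial cylinder over the rest of $\Lambda$, they form an embedded Lagrangian concordance. It is exact, because every loop in it is homotopic into an end.
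\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $M$ be the block sum of the matrices in $\Sigma$, and move $\Lambda$ as in Theorem \ref{thm:collapse}. Choose a disk $B_0$ around $0$ such that the front misses $B_0\times\{\pm\epsilon\}$. The fiber of the downward map from $(x,\epsilon)$ to $(x,-\epsilon)$ is isomorphic to $\Phi_\epsilon(\cF)$ for every $x\in B_0$.

By Sard's theorem, $B_0$ contains a disk over which the front consists of finitely many graphs. Where two of them meet, their differentials differ, since $\Lambda$ is embedded. So over a smaller disk they are disjoint. A fiber-preserving isotopy of $B_0\times(-\epsilon,\epsilon)$ then turns the sheets between the heights $\pm\epsilon$ into a stack over a still smaller disk $B$, with $\delta$ as small as we like. This stack is acyclic for $\cF$ exactly when every member of $\Sigma$ is invertible on $\mu_*(\cF)$.

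Let $\Lambda_\Sigma$ be the surface of Lemma \ref{lem:concordance}. Concatenating with the trace of the isotopies, we see that it is concordant to the original $\Lambda$. Apply Proposition \ref{prop:spin} over $B_1$ and then over $B_2$; the second application imposes no new condition. By (S3), we obtain an equivalence between $\Sh(\Lambda_\Sigma)$ and the derived category of $\cA(\Lambda)[\Sigma^{-1}]$. It takes $\mu_*$ to the forgetful functor and respects holonomy. Passing to the endomorphism algebras of these two functors proves the theorem.\qed

\section{Standard surfaces and rank $r$ colorings}

\subsection{Proof of Theorem \ref{thm:standard}}

A sheaf in $\Sh(U_g)$ vanishes outside the handlebody bounded by the front, and inside it is an arbitrary local system. We let $\fm$ be defined by the constant local system. Then $\cA(U_g)=\Z[F_g]$, and the holonomy is induced by the surjection $\pi_1(U_g)\to\pi_1(\Omega)=F_g$. Every matrix over $\Z[F_g]$ therefore lifts to $\Z[\pi]$. Theorem \ref{thm:main} and Lemma \ref{lem:degree_zero} give the realization statement.

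A matrix over $\F_p[F_g]$ lifts to $\Z[F_g]$, and a matrix over $\Q[F_g]$ has a nonzero multiple defined over $\Z[F_g]$. So every finite Cohn localization of $\F[F_g]$ occurs. For the converse we need one more known result, which is used nowhere else in the paper.

\begin{thm}[Nadler--Shende \cite{NS}, Li \cite{Li1,Li2}]\label{thm:Li}
A concordance from $\Lambda_-$ to $\Lambda_+$ induces a fully faithful functor $\Sh(\Lambda_-;\F)\to\Sh(\Lambda_+;\F)$ which commutes with microstalks.
\end{thm}

The introduction of \cite{Li1} records full faithfulness for sheaves with perfect stalks. That functor is the restriction of the Nadler--Shende embedding, which is defined on all sheaves, and it is the latter that we use.

Let $\Lambda$ be concordant to $U_g$, and put $A=\F[F_g]$ and $A'=\cA(\Lambda)\otimes\F$. By Theorem \ref{thm:Li} and (S3), there is a morphism $A\to A'$ for which restriction of modules is fully faithful. The image of restriction is closed under sums and products. By Theorem \ref{thm:KrS}, $A'\simeq A[\Sigma^{-1}]$ for some set $\Sigma$.

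It remains to see that finitely many matrices suffice. The algebra $A'$ is the filtered colimit of the algebras $A[\Sigma_0^{-1}]$ over the finite subsets $\Sigma_0\subset\Sigma$. By (S3), both $A$ and $A'$ have finite semi-free models. Hence the identity of $A'$ factors, as a morphism under $A$, through some $A[\Sigma_0^{-1}]$. The other composite $A[\Sigma_0^{-1}]\to A'\to A[\Sigma_0^{-1}]$ is also a morphism under $A$, so it is the identity by the universal property. Thus $A'\simeq A[\Sigma_0^{-1}]$.\qed

\subsection{Proof of Theorem \ref{thm:colorings}}

We begin with case (2). Number the vertices of $H_0$ by $0,\ldots,g$, and put $\xi_0=1$. By Theorem \ref{thm:standard}, there is a surface of genus $g$ with dg-algebra
$$\Z[F_g]\big[(\xi_i-\xi_j)^{-1}:\ ij\text{ an edge of }H_0\big].$$
Its rank $r$ representations are the tuples $X_0=I,X_1,\ldots,X_g$ in $\mathrm{GL}_r(\F)$ such that $X_i-X_j$ is invertible for every edge, taken modulo conjugation.

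Given a coloring of $H$, move the colors of the two extra vertices to $\F^r\oplus0$ and $0\oplus\F^r$. The other colors are then graphs of invertible matrices $X_i$, and two of them are transverse exactly when $X_i-X_j$ is invertible. The group $\mathrm{GL}_r(\F)\times\mathrm{GL}_r(\F)$ still acts. We use it to make $X_0=I$, and only conjugation is left. This gives the bijection. For $r=1$ and $\F=\F_q$, we are counting proper colorings of $H_0$ by the $q-1$ elements of $\F_q^*$, with the color of one vertex fixed.

For case (1), let $G$ be the trivalent graph. We recall the description of sheaves on $\Lambda_G$ from \cite[Section 4]{TZ}; see \cite{CZ} for the embedding in $\R^5$ and \cite{Sa} for higher rank. A sheaf of microlocal rank $r$ is a $2r$-dimensional space $E$ with an $r$-plane $L_f$ for each face $f$, transverse for adjacent faces. The local system $\mu$ has stalks $L_f$ and $E/L_f$ on the two sheets over $f$. For any two faces, write
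$$t_{f'f}\colon L_f\to E/L_{f'}$$
for the natural map. When $f$ and $f'$ are adjacent, $t_{f'f}$ is the parallel transport across their common edge, up to a sign which depends only on $\fm$. If $G$ has a bridge there are no colorings, and we take $\Lambda=\Lambda_G$. So assume it has none.

Fix $f'$. Call a face $f$ \emph{good} if $t_{f'f}$ is an integer combination of parallel transports along paths in $\Lambda_G$, by a formula which is independent of the sheaf, of $r$, and of $\F$. The face $f'$ itself is good, since $t_{f'f'}=0$, and so are its neighbors. If $f_1,f_2,f$ meet at a vertex, the decomposition $E=L_{f_1}\oplus L_{f_2}$ gives
$$t_{f'f}=t_{f'f_1}\,t_{f_2f_1}^{-1}\,t_{f_2f}+t_{f'f_2}\,t_{f_1f_2}^{-1}\,t_{f_1f}.$$
Thus $f$ is good whenever $f_1$ and $f_2$ are. Since $G$ is connected, every face is good. This recursion is the sheaf-theoretic counterpart of the matrices of words in \cite{Sa}.

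After joining the sheets to the base point by fixed paths, we obtain for each pair of faces an element of $\Z[\pi]$ which is invertible on $\mu_*$ exactly when $L_f$ and $L_{f'}$ are transverse. Apply Theorem \ref{thm:main} to $\Lambda_G$ and the elements corresponding to the added edges.\qed

\subsection{Proof of Corollary \ref{cor:ranks}}

Put $\omega_i=\xi_1^i\xi_2$, and let
$$S=\sum_{\sigma\in\mathfrak S_{2r}}\operatorname{sgn}(\sigma)\,\omega_{\sigma(1)}\cdots\omega_{\sigma(2r)}\in\Z[F_g].$$
The words in this sum are distinct and nontrivial. By the Amitsur--Levitzki theorem, $S$ vanishes in every representation of rank at most $r$. For a prime $p$, let $\Lambda_p$ be a surface obtained from $U_g$ by inverting $1+pS$. It has the same representations of rank at most $r$ as $U_g$.

For a prime $\ell$, consider the holonomy map $\F_\ell[\pi]\to H_0(\cA(\Lambda_p)\otimes\F_\ell)$. Whether it is surjective is an invariant of Legendrian isotopy. It is surjective if $\ell=p$.

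Suppose $\ell\neq p$. Since $F_g$ is bi-orderable, the units of $\F_\ell[F_g]$ are monomials, and this ring embeds in a skew field of Malcev--Neumann series. So $1+pS$ is a nonzero non-unit, and $\F_\ell[F_g]$ embeds in its localization at this element. The image does not contain $(1+pS)^{-1}$, and the holonomy map is not surjective. Hence the isotopy class of $\Lambda_p$ determines $p$.\qed

\appendix
\section{An example: the complete graph on five vertices}

Let $H_0$ be a triangle, so that $H=K_5$. The surface $\Lambda$ of Theorem \ref{thm:colorings}(2) has genus two, and
$$\cA(\Lambda)\simeq\Z\langle\xi_1^{\pm1},\xi_2^{\pm1}\rangle\big[(\xi_1-1)^{-1},\ (\xi_2-1)^{-1},\ (\xi_1-\xi_2)^{-1}\big].$$
To illustrate Step 1 of Proposition \ref{prop:network}, consider the element $\xi_1-1$. We may take $E_1=1+\xi_1e_{21}$ and $E_2=1-e_{21}$. Write $a_t=(p_t,p'_t)$. The five valleys are $p_0,p_1,p_1',p_2,p_2'$, and the five ridges are
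$$p_1-p_0,\qquad p_1'-\xi_1p_0,\qquad p_2-p_1,\qquad p_2'-p_1'+p_1,\qquad p_2'.$$
When the first four vanish, the last equals $(\xi_1-1)p_0$.

The augmentations of $\Lambda$ form the moduli space $M_{0,5}$ of five distinct points on the projective line. Over $\F_q$ there are $(q-2)(q-3)$ of them. In particular $\Lambda$ has augmentations over $\F_4$ and none over $\F_3$. A surface $\Lambda_G$ of genus two comes from a graph with five faces, and a loopless planar graph on five vertices can be colored with four colors. So $\Lambda$ is not Legendrian isotopic to any $\Lambda_G$.

\end{document}
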